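\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title{A short proof of Kurdyka's conjecture on arc-analytic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Adamus and Seyedinejad that an arc-symmetric semialgebraic set can be defined by one arc-analytic semialgebraic equation. The defining function is $1/(1+u_1+\dots+u_r)$, where the $u_i$ are non-negative, have poles along the set, and are constructed independently of one another.
\end{abstract}


\section{Introduction}
\label{sec:intro}

By an \emph{arc} we mean a real-analytic map $\gamma:(-1,1)\to\R^n$. A set $X\subset\R^n$ is \emph{arc-symmetric} if it contains every arc $\gamma$ for which $\gamma((-1,0))\subset X$. A function $f:X\to\R$ is \emph{arc-analytic} if its composite with each arc in $X$ is analytic. \emph{Semialgebraic} sets are the finite Boolean combinations of sets $\{P>0\}$ with $P$ a polynomial, and semialgebraic functions are those with semialgebraic graph. The purpose of this note is to give a simpler proof of the following result.

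\begin{theorem}[{\cite[Thm.\,1]{AS1}}]
\label{thm:main}
For every arc-symmetric semialgebraic set $X\subset\R^n$, there is an arc-analytic semialgebraic function $f:\R^n\to\R$ with $f^{-1}(0)=X$.
\end{theorem}

The statement was conjectured by Kurdyka \cite[Conj.\,6.3]{Ku}, who obtained a function vanishing on $X$ and on an additional set of smaller dimension \cite[Thm.\,6.2]{Ku}. The difficulty lies in these additional zeros. Adamus and Seyedinejad \cite{AS1} remove them as follows. They reduce to a set that is irreducible in Kurdyka's topology, take an embedded desingularization, and blow up once more to separate the strict transform from the exceptional divisor. Efroymson's extension theorem then produces a function which matches, on that divisor, one known by induction, and this function is pushed down in two steps. The same scheme is followed in the compact C-semianalytic setting in \cite{Ad}, where an explicit quotient replaces Efroymson's theorem. For the related extension theorem see \cite{AS2}, and for generalizations to locally closed semialgebraic sets see \cite{AACV}.

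Our idea is to construct $1/f$ rather than $f$. We write it as $1$ plus a sum of non-negative functions, each tending to infinity along one piece of $X$. Additional zeros of a summand do no harm, and poles of different summands cannot cancel. So there is nothing to remove and nothing to match.

\begin{remark}
\label{rem:comp}
Like the earlier proofs, ours uses Hironaka's theorem, but only for the existence of a nonsingular model. It needs no embedded resolution, no normal crossings and no information on the centres. Apart from this, it uses only elementary semialgebraic geometry. In particular, it dispenses with the second blowing-up, the noetherianity of the ring of Nash functions, Efroymson's theorem, and the structure theory of arc-symmetric sets (their noetherian topology, their irreducible components, and \cite[Thm.\,2.6]{Ku}).
\end{remark}

Section~\ref{sec:prelim} collects the classical facts that we need, and Section~\ref{sec:proof} contains the proof. In Section~\ref{sec:extension}, which is not needed for Theorem~\ref{thm:main}, we show that the same summands give a formula for extending arc-analytic functions.


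\section{Preliminaries}
\label{sec:prelim}

If $X$ is arc-symmetric and $\gamma$ is an arc, then
\begin{equation}
\label{eq:sym}
\text{either $\gamma$ lies in $X$, or $\gamma^{-1}(X)$ has empty interior.}
\end{equation}
Indeed, if $\gamma((a,b))\subset X$ with $-1<a<b<1$, apply the definition after the M\"obius changes of parameter that send $-1,0,1$ to $a,b,1$ and to $b,a,-1$.

Closures and interiors are Euclidean unless stated otherwise. A non-empty semialgebraic set $A$ has the same dimension as its Zariski closure, and $\dim(\overline{A}\setminus A)<\dim A$. A proper algebraic subset of an irreducible algebraic set has smaller dimension. For these facts see \cite[Sec.\,2.8]{BCR}. We put $\dim\varnothing=-1$, and irreducible sets are non-empty.
\medskip

Let $V\subset\R^n$ be an irreducible algebraic set. By Hironaka's theorem \cite[Main Thm.\,I]{Hi}, $V$ has a \emph{nonsingular model}: a nonsingular irreducible algebraic set $W\subset V\times\PP^m$, for some $m$, whose projection to $V$ is birational. Write the inverse of the projection as
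\[
s(x)=\big(x,[P_0(x):\dots:P_m(x)]\big),\qquad\text{and put}\quad p\coloneqq P_0^2+\dots+P_m^2\,,
\]
where the $P_j$ are polynomials on $\R^n$, not all identically zero on $V$. This formula defines $s$ on all of $\R^n\setminus p^{-1}(0)$, and $s$ maps $V\setminus p^{-1}(0)$ into $W$. We regard the real projective space $\PP^m$ as an algebraic subset of a Euclidean space \cite[Thm.\,3.4.4]{BCR}, so that $\R^n\times\PP^m\subset\R^N$, and we let $\pi:\R^N\to\R^n$ be the projection.

If $\gamma$ is an arc in $\R^n$ with $p\circ\gamma\not\equiv0$, then $s\circ\gamma$ extends to an arc $\widetilde\gamma$ in $\R^N$ with $\pi\circ\widetilde\gamma=\gamma$. To see this near a zero $t_0$ of $p\circ\gamma$, cancel the highest power of $t-t_0$ that divides all the $P_j\circ\gamma$. We call $\widetilde\gamma$ the \emph{lift} of $\gamma$.
\medskip

Finally, a \emph{Nash function} is an analytic semialgebraic function. The next lemma is a well-known consequence of Mostowski's separation theorem (\cite{Mo}, \cite[Sec.\,2.7]{BCR}). We include the classical argument, separation included, since it is short.

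\begin{lemma}
\label{lem:Mo}
Let $W\subset\R^N$ be algebraic, and let $E$ be a semialgebraic subset that is open and closed in $W$. Then $E=w^{-1}(0)$ for some Nash function $w:\R^N\to[0,\infty)$.
\end{lemma}

\begin{proof}
As $E$ is closed, we can write $E=\bigcup_i\bigcap_j\{Q_{ij}\geq0\}$ with finitely many polynomials $Q_{ij}$ \cite[Thm.\,2.7.2]{BCR}. Put $\rho(z)\coloneqq2+\|z\|^2$ and
\[
H_\delta\coloneqq\prod_i\sum_j\Big(\sqrt{Q_{ij}^2+\delta^2}-Q_{ij}\Big)\,.
\]
On the closed set $W\setminus E$, the function $1/H_0$ is continuous and semialgebraic, hence of polynomial growth \cite[Prop.\,2.6.2]{BCR}. At each point of $E$, some factor of $H_\delta$ has all its terms at most $\delta$. So, for a large integer $k$ and all $0<\delta\leq1$, we have $H_\delta\geq H_0>\rho^{-k}$ on $W\setminus E$, and $H_\delta<\delta\rho^k$ on $E$. Substituting $\delta=\rho^{-2k}$, we get a Nash function $g\coloneqq\rho^{-k}-H_\delta$ that is positive on $E$ and negative on $W\setminus E$. If $q$ is a polynomial with zero set $W$, then $g$ and $q$ have no common zero, and we take $w\coloneqq\sqrt{g^2+q^2}-g$.
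\end{proof}


\section{Proof of the main theorem}
\label{sec:proof}

Fix an arc-symmetric semialgebraic set $X\subset\R^n$, and put $U\coloneqq\R^n\setminus X$. A standard way of bringing a Nash function down from a desingularization is to multiply it by a function that vanishes where the inverse map is undefined (cf.\ \cite[Thm.\,6.2]{Ku}, \cite[Sec.\,5]{AS1}). This is what creates additional zeros. We apply the same device to the reciprocal of the Nash function. The first step of the proof below is Kurdyka's argument from \cite[1.6]{Ku}.

Say that $u:U\to\R$ is \emph{meromorphic along arcs} if, for every arc $\gamma$ in $\R^n$, there are analytic functions $\alpha,\beta$ on $(-1,1)$ such that $\beta(t)\neq0$ and $u(\gamma(t))=\alpha(t)/\beta(t)$ whenever $\gamma(t)\in U$. This property passes to sums, and to reciprocals of nowhere vanishing functions.

\begin{lemma}
\label{lem:pole}
Let $V\subset\R^n$ be an irreducible algebraic set. There are an algebraic set $Y\subset V$ with $\dim Y<\dim V$ and a semialgebraic function $u:U\to[0,\infty)$, meromorphic along arcs, such that $u(x)\to\infty$ whenever $x\in U$ tends to a point of $X\cap(V\setminus Y)$.
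\end{lemma}

\begin{proof}
Take a nonsingular model $W$ of $V$, with $s$, $p$, $\pi$ as in Section~\ref{sec:prelim}. Let $E$ be the interior of $W\cap\pi^{-1}(X)$ in $W$. This semialgebraic set is also closed in $W$. Indeed, let $B$ be an analytic coordinate ball in $W$ that meets $E$. Every point of $B$ lies on an open segment in $B$ that meets $E$, and $\pi$ maps such a segment into $X$, by \eqref{eq:sym}. Hence $B\subset E$.

Lemma~\ref{lem:Mo} gives a Nash function $w\geq0$ on $\R^N$ with zero set $E$. Since $\pi(E)\subset X$, we have $w>0$ on $\pi^{-1}(U)$. We can therefore define a non-negative semialgebraic function on $U$ by
\[
u(x)\coloneqq\begin{cases}p(x)/w(s(x)), & p(x)\neq0\\ 0, & p(x)=0\,.\end{cases}
\]
Let $\gamma$ be an arc. If $p\circ\gamma\equiv0$, then $u\circ\gamma=0$ on $\gamma^{-1}(U)$. Otherwise $\gamma$ has a lift $\widetilde\gamma$, and at every point of $\gamma^{-1}(U)$, including the zeros of $p\circ\gamma$, we have
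\begin{equation}
\label{eq:u}
w\circ\widetilde\gamma>0\qquad\text{and}\qquad u\circ\gamma=\frac{p\circ\gamma}{w\circ\widetilde\gamma}\,.
\end{equation}
Thus $u$ is meromorphic along arcs.

Put $A\coloneqq V\setminus X$, and let $Y$ be the union of $V\cap p^{-1}(0)$ and the Zariski closure of $\overline{A}\setminus A$. Then $\dim Y<\dim V$. If $a\in X\cap(V\setminus Y)$, then $a\notin\overline{A}$, so $X$ contains a neighbourhood of $a$ in $V$, and hence $s(a)\in E$. Therefore $w(s(a))=0<p(a)$. As $p$ and $w\circ s$ are continuous near $a$, it follows that $u(x)\to\infty$ when $x\to a$.
\end{proof}

\subsubsection*{Proof of Theorem~\ref{thm:main}}
Apply Lemma~\ref{lem:pole} to $V=\R^n$, then to each irreducible component of the resulting $Y$, and so on. The dimension drops at each step, so we obtain finitely many triples $(V_i,Y_i,u_i)$, $i=1,\dots,r$, and the sets $V_i\setminus Y_i$ cover $\R^n$. Define
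\[
f\coloneqq\frac{1}{1+u_1+\dots+u_r}\quad\text{on }U,\qquad\qquad f\coloneqq0\quad\text{on }X.
\]
Then $f$ is semialgebraic, $0\leq f\leq1$, and $f^{-1}(0)=X$. Moreover, $f$ is continuous at each point of $X$, because one of the $u_i$ tends to infinity there and the others are non-negative.

Let $\gamma$ be an arc. If it lies in $X$, then $f\circ\gamma=0$. Otherwise $T\coloneqq\gamma^{-1}(U)$ is dense in $(-1,1)$, by \eqref{eq:sym}. Since $f|_U$ is meromorphic along arcs, $f\circ\gamma$ agrees on $T$ with a meromorphic function $\mu$ on $(-1,1)$. Being bounded on a dense set, $\mu$ is analytic. At a point outside $T$, both $f\circ\gamma$ and $\mu$ are continuous, so they agree there too. Hence $f\circ\gamma=\mu$ is analytic.
\qed

\begin{remark}
\label{rem:Cartan}
As an illustration, let $X\subset\R^3$ be the closure of the graph of $z=x^3/(x^2+y^2)$. Its Zariski closure, the Cartan umbrella, contains the whole $z$-axis. Here two summands suffice:
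\[
u_1=(x^2+y^2)\Big(z-\frac{x^3}{x^2+y^2}\Big)^{-2}\,,\qquad u_2=\frac{1}{x^2+y^2+z^2}\,,
\]
with $u_1=0$ on the punctured $z$-axis. The first tends to infinity along $X\setminus\{0\}$, and the second at the origin.
\end{remark}


\section{Extension of arc-analytic functions}
\label{sec:extension}

The functions $u_i$ can also serve as interpolation weights, in the manner of Shepard \cite{Sh}. This gives a short proof of the extension theorem conjectured in \cite{AS1} and proved in \cite{AS2}. We need two further results, both used in \cite{AS2} as well. By Bierstone and Milman \cite[Thm.\,1.1]{BM}, an arc-analytic semialgebraic function on a nonsingular algebraic set becomes Nash after finitely many blowings-up with nonsingular, nowhere dense algebraic centres. By Efroymson's theorem \cite[Cor.\,8.9.13]{BCR}, a Nash function on a closed Nash submanifold of $\R^N$ is the restriction of a Nash function on $\R^N$.

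\begin{proposition}[{\cite[Thm.\,1]{AS2}}]
\label{prop:ext}
If $X\subset\R^n$ is arc-symmetric and semialgebraic, then each arc-analytic semialgebraic $\varphi:X\to\R$ has an arc-analytic semialgebraic extension $F:\R^n\to\R$.
\end{proposition}

\begin{proof}
In the proof of Lemma~\ref{lem:pole}, we may choose $W$ so that $\varphi\circ\pi$ is Nash on $E$. Indeed, the function equal to $\varphi\circ\pi$ on $E$ and to $0$ on $W\setminus E$ is arc-analytic and semialgebraic, so a composite of blowings-up $\sigma:W'\to W$ makes it Nash. Via the Segre embedding, $W'$ is another nonsingular model of $V$. The set playing the role of $E$ in $W'$ is $\sigma^{-1}(E)$, because $E$ is open and closed and $\sigma$ is a local homeomorphism on a dense open set.

Construct $u_1,\dots,u_r$ from such models, with data $s_i,p_i,\pi_i,E_i,w_i$, and extend $\varphi\circ\pi_i|_{E_i}$ to a Nash function $G_i$ on the ambient Euclidean space. Define a semialgebraic function by
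\[
F\coloneqq\frac{\sum_i u_i\cdot(G_i\circ s_i)}{1+\sum_i u_i}\quad\text{on }U,\qquad\qquad F\coloneqq\varphi\quad\text{on }X,
\]
where the $i$-th term of the numerator is read as $0$ on $p_i^{-1}(0)$. Along arcs in $X$, it is analytic by assumption. Let $\gamma$ be any other arc, and discard the indices with $p_i\circ\gamma\equiv0$. On the dense set $T=\gamma^{-1}(U)$ we have
\[
F\circ\gamma=\sum_i\lambda_i\cdot(G_i\circ\widetilde\gamma_i)\,,\qquad\text{where}\quad\lambda_i\coloneqq\frac{u_i\circ\gamma}{1+\sum_j u_j\circ\gamma}\,.
\]
The $\lambda_i$ are meromorphic and bounded, so they extend analytically to $(-1,1)$. It remains to check the equality at $t\notin T$. There $\sum_i\lambda_i(t)=1$, since $\sum_j u_j\circ\gamma$ tends to infinity. If $\lambda_i(t)\neq0$, then $u_i\circ\gamma$ has a pole at $t$. By \eqref{eq:u}, this forces $\widetilde\gamma_i(t)\in E_i$, and so $G_i(\widetilde\gamma_i(t))=\varphi(\gamma(t))$. Both sides are therefore equal to $\varphi(\gamma(t))$.
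\end{proof}


\end{document}
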